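\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Linf}{L_{\infty}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
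\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Integrating morphisms of locally convex Lie $n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lie's second theorem for Lie $n$-groups modelled on locally convex spaces, for $1\le n\le\infty$. The source is any $n$-connected higher Lie group. The target is required to be regular, a condition which we verify for all Banach Lie $n$-groups and for all strict ones built from Milnor regular Lie groups. We show that the connectivity assumption is optimal. For a source with no connectivity at all, we describe the weak morphisms as homotopy fixed points on a space of $\Linf$-morphisms. For connected Lie 2-groups this yields three obstructions whose vanishing is necessary and sufficient for integrability.
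\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

Let $\bbH$ and $\bbG$ be finite dimensional strict Lie 2-groups. Noohi \cite{Noohi} proved that, if $\bbH$ is 2-connected, then weak morphisms $\bbH\to\bbG$ are the same as weak morphisms $\Lie\bbH\to\Lie\bbG$. This paper deals with two problems raised by that theorem: 1) extending it to higher Lie groups which need be neither finite dimensional nor strict; 2) finding what replaces it when $\bbH$ is not highly connected. We work over $\R$.

\medskip\noindent{\em Problem (1).}
Many higher Lie groups are infinite dimensional. Examples are the loop group model of the string 2-group \cite{BCSS} and crossed-modules formed from gauge groups and diffeomorphism groups. The proof in \cite{Noohi} does not apply to them, since it uses Lie's third theorem and the vanishing of $\pi_2$ of a Lie group. Both fail for Banach Lie groups.

By a Lie $\infty$-group we mean a reduced Kan simplicial manifold modelled on arbitrary locally convex spaces. Weak morphisms and their higher transformations form a space $\Hom(\bbH,\bbG)$. Continuous $\Linf$-morphisms and their homotopies form a space $\Hom(\Lie\bbH,\Lie\bbG)$. Some condition on the target is needed already for Lie groups, where the standard one is Milnor's regularity \cite{Milnor}. We introduce a higher analogue in Definition \ref{D:regular} and prove the following (see Theorems \ref{T:range} and \ref{T:converse}, which treat every degree of connectivity).

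\begin{thm}\label{T:A}
Let $1\le n\le\infty$. Let $\bbH$ be an $n$-connected Lie $\infty$-group and $\bbG$ a regular Lie $n$-group. Then
$$\Lie\colon\Hom(\bbH,\bbG)\to\Hom(\Lie\bbH,\Lie\bbG)$$
is a weak homotopy equivalence. Conversely, if $\bbH$ is a regular Lie $n$-group and this map is an equivalence for every regular Lie $n$-group $\bbG$, then $\bbH$ is $n$-connected.
\end{thm}

The first assertion requires no completeness, paracompactness or regularity of $\bbH$. The condition on $\bbG$ holds in the following cases.

\begin{thm}\label{T:B}
The following Lie $\infty$-groups are regular:
\begin{itemize}
\item[(i)] those modelled on Banach spaces, strict or not;
\item[(ii)] the strict ones given by a simplicial Lie group whose terms are regular in Milnor's sense.
\end{itemize}
\end{thm}

For Lie groups these results give Milnor's form of Lie's second theorem. For crossed-modules they give Noohi's theorem with finite dimensionality removed (Corollary \ref{C:butterfly}). His adjunction between integration and differentiation extends as well (Corollary \ref{C:adjoint}).

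The published version of \cite{Noohi} predicts an extension to Lie $n$-groups, and much has since been done in finite dimensions. Nuiten \cite{Nuiten} proves a general van Est theorem which integrates maps of Lie algebroids to maps of higher Lie groupoids under connectivity assumptions. We therefore do not claim the finite dimensional case of the first assertion of Theorem \ref{T:A} as new. Rogers and Wolfson \cite{RW}, building on \cite{Henriques}, prove Lie's third theorem for finite type $\Linf$-algebras and announce a second theorem in that setting. Cabrera and del Hoyo \cite{CdH} prove a van Est theorem for finite dimensional higher Lie groupoids. For earlier results on morphisms see \cite{Zhu,SZ}. In infinite dimensions the closest results known to us concern extensions of Lie groups \cite{NeebCentral,NeebNonab,WZ}.

\medskip\noindent{\em Problem (2).}
Write $|\bbH|$ for the underlying homotopy type of $\bbH$, which is a loop space. Write $\bbG^\delta$ for $\bbG$ with the discrete topology. It acts on $\Hom(\Lie\bbH,\Lie\bbG)$ by conjugation, and we let $\cM$ be the homotopy quotient. See \S\ref{SS:fixed} for the definitions.

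\begin{thm}\label{T:C}
Let $\bbH$ be any Lie $\infty$-group and $\bbG$ a regular one. Then $|\bbH|$ acts on $\cM$, and $\Hom(\bbH,\bbG)$ is the homotopy fiber product
$$\Hom(\bbH,\bbG)\simeq\cM^{h|\bbH|}\times_{\cM}\Hom(\Lie\bbH,\Lie\bbG).$$
Thus, integrating a morphism $F\colon\Lie\bbH\to\Lie\bbG$ amounts to making it a homotopy fixed point of $\cM$.
\end{thm}

This turns the integration problem into one of ordinary obstruction theory. For Lie 2-groups the outcome is as follows.

\begin{thm}\label{T:D}
Let $\bbH$ be a connected Lie $\infty$-group, $\bbG$ a regular Lie 2-group, and $F\colon\Lie\bbH\to\Lie\bbG$ a morphism. Put $Z_F=\pi_2(\cM,F)$. Then $F$ determines homomorphisms
$$\mu_F\colon\pi_1\bbH\to\pi_1(\cM,F),\qquad \operatorname{per}_F\colon\pi_2\bbH\to Z_F$$
and, if these vanish, a class $e_F\in\Ext(\pi_1\bbH,Z_F)$. The morphism $F$ integrates if and only if all three vanish. In that case its integrations, up to isomorphism, form a torsor under $\Hom(\pi_1\bbH,Z_F)$.
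\end{thm}

Each of the three can be the only nonzero obstruction (Example \ref{E:three}). The first two play the part of the flux and period homomorphisms in Neeb's theory of extensions.

\medskip\noindent{\em Method.}
We never integrate an $\Linf$-algebra. The classifying stack $X$ of $\bbH$ maps to its de Rham stack $X_{\dR}$, which in turn maps to the homotopy type $\Pi X$. The fiber of $X\to X_{\dR}$ is the formal completion of $X$, and we show that maps out of it are $\Linf$-morphisms. The fiber of $X\to\Pi X$ is the $\infty$-connected cover of $X$. A regular target does not distinguish $X_{\dR}$ from $\Pi X$, nor the two fibers from each other. All the analysis lies in the proof of Theorem \ref{T:B}, where it reduces to ordinary differential equations. De Rham stacks are due to Simpson (see \cite{Simpson}), and their comparison with homotopy types in smooth geometry appears in \cite{Schreiber}; compare also \cite{Nuiten}.

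\medskip\noindent{\em Organization of the paper.}
Sections \ref{S:Linf} and \ref{S:Formal} contain the infinitesimal theory. Section \ref{S:Weak} introduces Lie $\infty$-groups and their weak morphisms. Theorem \ref{T:B} is proved in Section \ref{S:Regular}, and connected covers are constructed in Section \ref{S:Covers}. Theorems \ref{T:A}, \ref{T:C} and \ref{T:D} are proved in Section \ref{S:Main}. Section \ref{S:Butterfly} translates the results into the language of butterflies.

\tableofcontents

\section{Locally convex $\Linf$-algebras}\label{S:Linf}

In this section we fix our conventions on $\Linf$-algebras. Locally convex spaces are real and Hausdorff. To avoid topological tensor products, we record an algebra of functions together with all its vector valued versions.

\begin{defn}\label{D:algebra}
An {\bf algebra} $A$ assigns to each locally convex space $E$ a vector space $A(E)$ with a complete filtration $A(E)=F^1\supseteq F^2\supseteq\cdots$. To each continuous multilinear map $\mu\colon E_1\times\dots\times E_k\to E$, $k\geq1$, it assigns a multilinear map
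$$\mu\colon A(E_1)\times\dots\times A(E_k)\to A(E)$$
which sends $F^{i_1}\times\dots\times F^{i_k}$ into $F^{i_1+\dots+i_k}$. This assignment is linear in $\mu$ and respects identities, substitution and permutation of variables. Morphisms preserve all these data. Graded, differential graded (dg) and cosimplicial algebras are defined in the same way, with Koszul signs and with completeness in each degree.
\end{defn}

The basic example is $\cO_V$, for a locally convex space $V$. Here $\cO_V(E)$ consists of the formal series $f=\sum_{k\ge1}f_k(v,\dots,v)$ with $f_k\colon V^k\to E$ continuous, symmetric and multilinear. It is filtered by order. Such a series induces a map $A(V)\to A(E)$ for every algebra $A$, compatibly with composition of series.

Let $N=(N_p)_{p\ge1}$ be a graded locally convex space. For a graded algebra $A$ put
$$A(N)^m=\prod_pA^{p+m}(N_p).$$
Let $C^m(E)$ be the space of continuous graded symmetric multilinear maps from $N$ to $E$, in $k\ge1$ variables, whose inputs have total degree $m$. With the shuffle product and the filtration by $k$, this is a graded algebra $C$. The identity maps of the $N_p$ form an element $u\in C(N)^0$, and evaluation at $u$ identifies morphisms $C\to A$ with $A(N)^0$. By Yoneda's lemma, a natural map $A(N)^0\to A(N')^m$ is therefore the same as a sequence of continuous graded symmetric multilinear maps from $N$ to $N'$ of degree $-m$.

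Throughout, $\epsilon$ and $\theta_i$ are odd variables of degree $-1$.

\begin{defn}\label{D:Linf}
An {\bf $\Linf$-algebra} $L$ consists of locally convex spaces $L_{p-1}=N_p$, $p\geq1$, and a natural map $Q\colon A(N)^0\to A(N)^1$ such that
$$Q(a+\epsilon Q(a))=Q(a)\quad\text{in }A[\epsilon](N)^1.$$
For a dg algebra $A$ we put $\MC(A;L)=\{a\in A(N)^0\mid da+Q(a)=0\}$.
\end{defn}

The Taylor coefficients of $Q$ are the brackets of $L$, and the displayed equation encodes the generalized Jacobi identities. The differential $du=-Q(u)$ turns $C$ into the Chevalley--Eilenberg algebra $C_L$, which represents $\MC(-;L)$. A {\bf morphism} $L\to L'$ is an element of $\MC(C_L;L')$. As usual, the space of morphisms is the simplicial set
$$\Hom(L,L')_l=\MC(C_L\otimes\Omega_l;L'),$$
where $\Omega_l$ denotes the polynomial forms on $\Delta^l$.

We will need a multiplicative form of the Dold--Kan correspondence. For a dg algebra $A$, let $\sD^pA$ be the algebra of degree zero cocycles in $A[\theta_0,\dots,\theta_p]$, where $d\theta_i=1$. A monotone map $\alpha\colon[q]\to[p]$ acts by $\alpha_*\theta_i=\theta_{\alpha(i)}$, so $\sD A$ is a cosimplicial algebra. Put $\eta_j=\theta_j-\theta_{j-1}$, and let $\eta_I$ be the ordered product of the $\eta_j$, $j\in I$. The cocycles are the elements $r-\theta_0dr$ with $r\in A[\eta_1,\dots,\eta_p]$. Hence setting $\theta_0=0$ gives
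$$\sD^pA\cong\bigoplus_{I\subseteq\{1,\dots,p\}}A^{|I|}\eta_I.$$
The $j$-th codegeneracy is reduction modulo $\eta_{j+1}$, so the normalized part is $A^p\eta_1\cdots\eta_p$. Only the zeroth coface contributes to the top coefficient of the differential, and it contributes $\pm d$. Thus $\sD$ is exact and, for positively graded $A$, the normalized complex of $\sD A$ is isomorphic to $A$.

\section{Formal $\infty$-groups and their $\Linf$-algebras}\label{S:Formal}

In this section we differentiate formal $\infty$-groups and show that differentiation preserves mapping spaces (Theorem \ref{T:formal}). The construction is \v{S}evera's \cite{Severa}. For its finite dimensional theory see \cite{LRWZ,Rogers,CdH,Dorsch}. The device of omitting the zeroth face, and the comparison between simplicial and dg formal geometry, go back to Pridham \cite{Pridham}. We give proofs because we need the locally convex case.

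\begin{defn}
A {\bf formal $\infty$-group} $\fY$ consists of locally convex spaces $T_p$, with $T_0=0$, and series $\alpha^*\in\cO_{T_p}(T_q)$, for $\alpha\colon[q]\to[p]$, which satisfy the simplicial identities.
\end{defn}

The linear terms make $T$ a simplicial locally convex space. Let $N_p\subseteq T_p$ be the intersection of the kernels of the linear faces $d_1,\dots,d_p$. The Dold--Kan decomposition is given by linear combinations of simplicial operators, so it is topological. In particular, we have continuous projections $T_p\to N_p$.

For an algebra $A$ we get a simplicial set $\fY(A)$ with $\fY(A)_q=A(T_q)$. For a cosimplicial algebra we get a cosimplicial space, whose totalization we denote by $\Tot$; see \cite{BK}.

\subsection{The $\Linf$-algebra of a formal $\infty$-group}

\begin{prop}\label{P:Severa}
There is an $\Linf$-algebra $\Lie\fY$ with underlying spaces $N_p$, functorial in $\fY$, such that $\MC(A;\Lie\fY)$ is naturally the set of vertices of $\Tot\fY(\sD A)$ for every dg algebra $A$.
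\end{prop}

\begin{proof}
For a graded algebra $A$, let $J(A)$ be the set of families $y_p\in A[\theta_0,\dots,\theta_p]^0(T_p)$ such that
\begin{equation}\label{E:family}
\alpha^*y_p=\alpha_*y_q\qquad\text{for all }\alpha\colon[q]\to[p].
\end{equation}
Define $J'(A)$ in the same way, but with $\theta_0=0$ and with (\ref{E:family}) imposed only when $\alpha(0)=0$. Setting $\theta_0=0$ is a bijection $J(A)\to J'(A)$. Its inverse is $y_p=d_0\,y'_{p+1}(0,\theta_0,\dots,\theta_p)$.

We construct the elements of $J'(A)$ inductively. Suppose that $y_0,\dots,y_{p-1}$ are given. The conditions on $y_p$ are
$$\sigma^j_*y_p=s_jy_{p-1}\quad(0\le j<p),\qquad d_iy_p=\delta^i_*y_{p-1}\quad(1\le i\le p).$$
The first set prescribes $y_p$ modulo each $\eta_{j+1}$. These prescriptions are compatible, by the simplicial identities and the relations in lower degrees. So they say that $y_p=z+b\eta$, where $\eta=\eta_1\cdots\eta_p$, the element $z$ is known and has no $\eta$ term, and $b\in A^p(T_p)$ is arbitrary.

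Since $T_0=0$, the element $z$ has no constant term. Hence $d_iy_p=d_iz+(d_ib)\eta$, where $d_i$ acts on $b$ by its linear part. By (\ref{E:family}) for the maps $\sigma^j\delta^i$, the difference $\delta^i_*y_{p-1}-d_iz$ is killed by every $\sigma^j_*$. It therefore equals $c_i\eta$ for some $c_i\in A^p(T_{p-1})$. Applying one more face gives $d_ic_j=d_{j-1}c_i$ for $1\le i<j$. The remaining conditions $d_ib=c_i$ thus ask for a filler of a horn in the simplicial vector space $A^p(T)$. The fillers form a coset of $A^p(N_p)$. Taking the $N_p$-component $a_p$ of $b$, we obtain a natural bijection $J(A)\cong A(N)^0$.

The substitution $\theta_i\mapsto\theta_i+\epsilon$ is a natural automorphism $\tau_\epsilon$ of $J(A[\epsilon])$ which is the identity modulo $\epsilon$. By naturality it has the form $a\mapsto a+\epsilon Q(a)$. The identity $\tau_\epsilon\tau_{\epsilon'}=\tau_{\epsilon+\epsilon'}$ says that $Q(a+\epsilon'Q(a))=Q(a)$. This defines $\Lie\fY$, and functoriality follows from Yoneda's lemma.

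Finally, let $A$ be a dg algebra. A vertex of $\Tot\fY(\sD A)$ is a family in $J(A)$ which consists of cocycles. These are the families fixed by the composite of the morphism $1+\epsilon d\colon A\to A[\epsilon]$ and $\tau_\epsilon$. In coordinates the condition reads $da+Q(a)=0$.
\end{proof}

\subsection{Comparison of mapping spaces}

\begin{lem}\label{L:invariance}
Let $A\to B$ be a morphism of cosimplicial algebras.
\begin{itemize}
\item[(i)] If it is surjective on every $\gr^k$, then $\fY(A)\to\fY(B)$ is a Reedy fibration, so it induces a Kan fibration on $\Tot$. In particular, $\Tot\fY(A)$ is the homotopy limit of $\fY(A)$.
\item[(ii)] Suppose that each $\gr^kA(E)\to\gr^kB(E)$ induces a homotopy equivalence of normalized complexes, with inverse and homotopies natural in $E$. Then $\Tot\fY(A)\to\Tot\fY(B)$ is a weak equivalence.
\end{itemize}
\end{lem}

\begin{proof}
Let $I$ be an ideal of an algebra $R$ such that every operation with at least two inputs vanishes when one input lies in $I$. Then $\fY(R)\to\fY(R/I)$ is a principal bundle for the simplicial abelian group $I(T)$.

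Now let $R\to R'$ be surjective on every $\gr^k$, with arbitrary kernel $I$. It is the limit of the tower $R/(I\cap F^k)$, whose steps are of the kind just described. So $\fY(R)\to\fY(R')$ is a Kan fibration. By the Dold--Kan decomposition, the relative matching maps of the morphism in (i) are surjective on every $\gr^k$. As $\fY$ preserves finite limits, (i) follows.

For (ii), use the natural fiber sequences
$$\holim\fY(A/F^{k+1})\to\holim\fY(A/F^k)\to\holim\Wbar\big(\gr^kA(T)\big).$$
The homotopy groups of the last term are computed by the product total complex of the normalized double complex. The given homotopies commute with the simplicial operators of $T$, so $A\to B$ induces an equivalence on this term. Induction on $k$ and passage to the limit complete the proof.
\end{proof}

If $\fX$ is a formal $\infty$-group with spaces $T_p$, then the $\cO_{T_p}$ form a cosimplicial algebra $\cO_\fX$. The vertices of $\Tot\fY(\cO_\fX)$ are the simplicial morphisms $\fX\to\fY$.

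\begin{thm}\label{T:formal}
There is a natural chain of weak equivalences
$$\Tot\fY(\cO_\fX)\simeq\Hom(\Lie\fX,\Lie\fY)$$
under which a simplicial morphism $f$ corresponds to $\Lie f$.
\end{thm}

\begin{proof}
Put $L=\Lie\fX$, and let $T$ and $N$ refer to $\fX$. The universal element $u\in\MC(C_L;L)$ corresponds to a family $x_p\in\sD^pC_L(T_p)$. This family defines a morphism $\varphi\colon\cO_\fX\to\sD C_L$ by $f\mapsto f(x_p)$. We first show that $\varphi$ satisfies the hypothesis of Lemma \ref{L:invariance}(ii).

Set $\theta_0=0$ and work modulo $F^2$. The face conditions show that the top coefficient of $x_p$ takes values in $N_p$, so it is $u_p$. The degeneracy conditions then give
$$x_p\equiv\sum_{I\neq\emptyset}s_I(u_{|I|})\,\eta_I,$$
where $s_I$ is the degeneracy which collapses the edges $(j-1,j)$ with $j\notin I$. On the normalized complex of $\gr^k$, the map $\varphi$ therefore sends a symmetric $k$-linear map $f$ on $T_p$ to
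$$\sum_{I_1\sqcup\dots\sqcup I_k=\{1,\dots,p\}}\pm f\big(s_{I_1}u_{|I_1|},\dots,s_{I_k}u_{|I_k|}\big).$$
The sign is that of the shuffle, times a Koszul sign which depends only on the numbers $|I_j|$.

Consider the $k$-fold cosimplicial vector space of continuous multilinear maps $T_{p_1}\times\dots\times T_{p_k}\to E$. Its normalization consists of the multilinear maps on the $N_{p_j}$. Up to a rescaling of the target in each multidegree, the formula above is its shuffle map, restricted to the invariants of the symmetric group. By the Eilenberg--Zilber--Cartier theorem \cite[\S2]{DP}, the shuffle map is a homotopy equivalence, with inverse and homotopies given by universal formulas in the simplicial operators. Averaging over the symmetric group gives the same for the invariants. Hence
$$\Tot\fY(\cO_\fX)\to\Tot\fY(\sD C_L)$$
is a weak equivalence.

Next consider the bisimplicial set $B_{m,l}=\big(\Tot\fY(\sD(C_L\otimes\Omega_l))\big)_m$. We have $B_{\bullet,0}=\Tot\fY(\sD C_L)$, and $B_{0,\bullet}=\Hom(L,\Lie\fY)$ by Proposition \ref{P:Severa}. Each map $B_{\bullet,0}\to B_{\bullet,l}$ is a weak equivalence by Lemma \ref{L:invariance}(ii), because $\R\to\Omega_l$ is a homotopy equivalence.

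The restriction $\Omega_l\to\Omega(\partial\Delta^l)$ is surjective. By Lemma \ref{L:invariance}(i), the matching map of $B_{\bullet,l}$ is then a Kan fibration, so it has the lifting property for a vertex inclusion $\Delta^0\subseteq\Delta^m$. Equivalently, restriction to that vertex is a trivial fibration $B_{m,\bullet}\to B_{0,\bullet}$. Its section $B_{0,\bullet}\to B_{m,\bullet}$ is thus a weak equivalence. It follows that both $B_{\bullet,0}$ and $B_{0,\bullet}$ map to the diagonal of $B$ by weak equivalences. The assertion about vertices is clear from the construction.
\end{proof}

\section{Weak morphisms of Lie $\infty$-groups}\label{S:Weak}

In this section we define Lie $\infty$-groups, their weak morphisms, and the map $\Lie$. Manifolds are Hausdorff and modelled on locally convex spaces, with the calculus of \cite{Milnor,GN}. They need not be second countable. A submersion is a map which is a projection $O'\times O''\to O'$ in suitable charts around every point. We fix a universe containing all manifolds under discussion.

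\subsection{Lie $\infty$-groups}

\begin{defn}[cf.\ \cite{Henriques}]
A {\bf Lie $\infty$-group} $\bbG$ is given by a simplicial manifold $Y=B\bbG$ with $Y_0=*$ such that all horn maps $Y_p\to\Hom(\Lambda^p_i,Y)$ are surjective submersions.
\end{defn}

The targets of the horn maps are manifolds by induction on $p$. We always write $X=B\bbH$ and $Y=B\bbG$.

Let $G$ be a simplicial Lie group. Following \cite{Roberts}, we regard its universal bundle as a simplicial group $\Gamma$. The group $\Gamma_p$ is the direct product $G_p\times\dots\times G_0$. We view the entry $\gamma_i$ of an element $(\gamma_0,\dots,\gamma_p)$ as a simplex of $G$ with vertices $i,\dots,p$. For $\alpha\colon[q]\to[p]$, the entry $(\alpha^*\gamma)_j$ is the pullback of $\gamma_{\alpha(j)}$ along $\alpha|_{\{j,\dots,q\}}$. Filling a boundary in $\Gamma$ amounts to filling a $0$-th horn in $G$, so $\Gamma$ is contractible as a simplicial set. Restriction to the faces $\{i,\dots,p\}$ embeds $G$ in $\Gamma$. The quotient $\Gamma/G$ is the usual $\Wbar G$, and $\Gamma_p\to(\Wbar G)_p$ is a trivial $G_p$-bundle. A Lie $\infty$-group of the form $\Wbar G$ is called {\bf strict}.

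\subsection{Stacks}

We use a site with infinitesimals. Its objects are symbols
$$S=U\times D_{k_1}(V_1)\times\dots\times D_{k_r}(V_r),$$
where $U$ is open in a locally convex space, the $V_i$ are locally convex spaces, and $r,k_i\ge0$. A map from $S$ to a manifold $M$ is given, locally on $U$, by a smooth map to $M$ from a neighborhood of $U\times0$ in $U\times\prod V_i$. Two such maps are identified if their partial derivatives of order at most $k_i$ in each $V_i$ agree along $U\times0$. We write $M(S)$ for the set of these maps. For example, $TM(S)=M(S\times D_1(\R))$.

A morphism $S'\to S$ is a map $(f,g_1,\dots,g_r)$ from $S'$ to $U\times\prod V_i$ such that $\mu(g_i,\dots,g_i)=0$ for all continuous $(k_i+1)$-linear forms $\mu$ on $V_i$. Composition is well defined by Taylor's formula, and the category has finite products. The coverings of $S$ are the open coverings of $U$.

A {\bf stack} is a hypersheaf of spaces on this site. Stacks form an $\infty$-topos \cite{Lurie}, and limits and colimits of stacks are understood in the homotopical sense. Every simplicial presheaf presents a stack \cite{DHI}. A map is an equivalence if and only if it is a weak equivalence on the stalks at all points $s\in U$ of all objects $S$. The restriction of the stack to the open subsets of $S$ is the hypersheaf associated with the restricted presheaf. In particular, passing to the stack does not change the value at $S$ when $U$ is a point.

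\begin{defn}
The space of {\bf weak morphisms} $\Hom(\bbH,\bbG)$ is the space $\Map_*(X,Y)$ of pointed maps of stacks. We call $\bbG$ a {\bf Lie $n$-group} if the stack $Y$ is $n$-truncated.
\end{defn}

Since $\Map(X,Y)=\holim_p\Map(X_p,Y)$, the infinitesimal objects have no effect on the notion of weak morphism. If the horn maps of $Y$ are diffeomorphisms for $p>n$, then $Y$ is $n$-truncated. So Lie $n$-groups in the sense of \cite{Henriques} are included.

\begin{lem}\label{L:Kan}
Let $i\colon S'\to S$ be a morphism which has a retraction. Let $K'$ and $K$ be the stalks of $Y$ at a point $s'$ and at $i(s')$, and let $TK'$ and $TK$ be those of $TY$. Then the maps
$$K\to K',\qquad TK\to K,\qquad TK\to K\times_{K'}TK'$$
are Kan fibrations.
\end{lem}

\begin{proof}
Let $Y_p\to\Lambda$ be a horn map. Both it and $TY_p\to Y_p\times_\Lambda T\Lambda$ are surjective and locally of the form $O'\times O''\to O'$. A lifting problem prescribes the $O'$-component of a germ on $S$. In the first and third cases it also prescribes the $O''$-component on $S'$, and we extend this to $S$ by the retraction. In the second case we take that component to be constant.
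\end{proof}

\subsection{Homotopy types and de Rham stacks}

We use two results from \cite[\S2]{HPT}.
\begin{itemize}
\item[(H1)] On a locally weakly contractible space, the constant hypersheaf with value $K$ is $U\mapsto\Map(\Sing U,K)$.
\item[(H2)] For any topological space $U$, pullback of hypersheaves along $U\times\R\to U$ is fully faithful.
\end{itemize}
By (H1), spaces embed in stacks as the constant stacks, and this embedding has a left adjoint $\Pi$ with $\Pi S=\Sing U$. It preserves finite products, because it does so on the site. For a simplicial manifold, $\Pi X$ is the realization of $\Sing X_\bullet$.

The stack $X=B\bbH$ has connected stalks, so it is the classifying stack of the group stack $\Omega X$. Since $\Pi$ preserves products and colimits, $\Pi X$ is the classifying space $B|\bbH|$ of
\begin{equation}\label{E:loop}
|\bbH|:=\Pi\Omega X\simeq\Omega\Pi X.
\end{equation}

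\begin{defn}
We put $\pi_i\bbH=\pi_i|\bbH|$, and say that $\bbH$ is {\bf $k$-connected} if $\pi_i\bbH$ is trivial for $i\le k$.
\end{defn}

The {\bf de Rham stack} of a stack $F$ is defined by $F_{\dR}(S)=F(U)$. Its stalks are stalks of $F$, so this functor preserves colimits and finite limits. Restriction gives a map $F\to F_{\dR}$, which is an equivalence when $F$ is constant. Hence the unit $F\to\Pi F$ factors naturally as
$$F\to F_{\dR}\to\Pi F.$$

\subsection{Differentiation of weak morphisms}

Let $\wh Y$ be the fiber of $Y\to Y_{\dR}$ over the base point. By Lemma \ref{L:Kan} it can be computed levelwise. A chart of $Y_p$ centered at the base point, with model space $T_p$, identifies $\wh Y_p$ with $\wh T_p:=\colim_kD_k(T_p)$. Maps $\wh V\to\wh E$ are the elements of $\cO_V(E)$. Thus $\wh Y$ is a formal $\infty$-group, and we set $\Lie\bbG=\Lie\wh Y$.

\begin{prop}\label{P:infinitesimal}
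There are natural equivalences
$$\Map_*(\wh X,Y)\simeq\Map_*(\wh X,\wh Y)\simeq\Hom(\Lie\bbH,\Lie\bbG).$$
\end{prop}

\begin{proof}
Write $\wh X=\colim_p\colim_kD_k(T_p)$. We have $\Map(D_k(T_p),Y_{\dR})=Y(*)$ for all $k$ and $p$. So $\Map_*(\wh X,Y_{\dR})$ is contractible, which gives the first equivalence. As $\wh Y(*)$ is a point, pointed and unpointed maps to $\wh Y$ agree. Finally,
$$\Map(\wh X,\wh Y)=\holim_p\holim_k\wh Y(\cO_{T_p}/F^{k+1})\simeq\Tot\wh Y(\cO_{\wh X})$$
by Lemma \ref{L:invariance}(i). Now apply Theorem \ref{T:formal}.
\end{proof}

The map $\Lie\colon\Hom(\bbH,\bbG)\to\Hom(\Lie\bbH,\Lie\bbG)$ is defined by the functor $X\mapsto\wh X$. Equivalently, it is restriction along $\wh X\to X$.

\section{Regular Lie $\infty$-groups}\label{S:Regular}

In this section we define regularity and prove Theorem \ref{T:B}. Recall that a Lie group $G$ is regular in Milnor's sense if the equation $\partial_t\gamma=\xi\gamma$, $\gamma(0)=1$, has a solution for every smooth $\xi\colon[0,1]\to\Lie G$, and $\gamma(1)$ depends smoothly on $\xi$. Informally, connections over a line can be trivialized in families. The next definition expresses the same idea.

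\begin{defn}\label{D:regular}
A stack $Y$ is {\bf regular} if $\Map(S,Y)\to\Map(S\times\R_{\dR},Y)$ is an equivalence for every $S$ in the site. A Lie $\infty$-group $\bbG$ is regular if $B\bbG$ is.
\end{defn}

The condition then holds for all stacks $S$. It is invariant under equivalence and stable under limits.

\subsection{A first order criterion}

Let $Y=B\bbG$. Fix an object $S$ of the site and a point $(s,t_0)\in U\times\R$. Let $K$ and $TK$ be the stalks of $Y$ and $TY$ at this point of $S\times\R$. Let $K_0\subseteq K$ consist of the germs which do not depend on $t\in\R$; it is the stalk of $Y$ at $s$. The zero section and the derivative in $t$ are simplicial maps $0,\partial_t\colon K\to TK$ which agree on $K_0$. So they induce a map to the homotopy fiber product
\begin{equation}\label{E:criterion}
K_0\to K\times^h_{0,\,TK,\,\partial_t}K.
\end{equation}

\begin{lem}\label{L:criterion}
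If \textup{(\ref{E:criterion})} is a weak equivalence for all $S$ and $(s,t_0)$, then $\bbG$ is regular.
\end{lem}

\begin{proof}
The map $\R\to\R_{\dR}$ is surjective with kernel $\wh\R$. So $\R_{\dR}$ is the quotient of $\R$ by infinitesimal translations. For an open part $W$ of $S\times\R$, the nerve of the action of $\wh\R$ on $W$ is the union of the simplicial subobjects $W\times D_k(\R^\bullet)$. Put
$$\cZ_k(W)=\holim_p\Map(W\times D_k(\R^p),Y).$$
These are hypersheaves on $U\times\R$, and $\Map(S\times\R_{\dR},Y)$ is the space of global sections of $\holim_k\cZ_k$. The stalks of $\cZ_0$ are connected. Hence a map of hypersheaves over $\cZ_0$ is an equivalence as soon as it is one on the fibers over the base point.

Let $A^p_k(W)$ be the algebra of vector valued maps on $W\times D_k(\R^p)$ which vanish on $W$, filtered by order in $\R^p$. By Lemma \ref{L:Kan}, the fiber of $\cZ_k\to\cZ_0$ is $\holim_p\wh Y(A^p_k)^\sharp$, where $\sharp$ denotes the associated hypersheaf. Write $\mathcal T(W)$ for the simplicial vector space of maps from $W$ to the tangent spaces $T_\bullet$ of $Y$ at the base point. As in Lemma \ref{L:invariance}, there is a natural fiber sequence
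$$\wh Y(A^\bullet_k)\to\wh Y(A^\bullet_{k-1})\to\Wbar\big(\mathcal T\otimes\Sym^k(\R^\bullet)^*\big).$$
Translation acts trivially on the associated graded. So the cosimplicial structure of the last term comes from $(\R^\bullet)^*$ alone.

The cohomology of $(\R^\bullet)^*$ is $\R$ in degree one. By the Eilenberg--Zilber theorem, that of its $k$-th tensor power is the sign representation in degree $k$. For $k\geq2$ it follows that $\Sym^k(\R^\bullet)^*$ is acyclic, hence cosimplicially homotopy equivalent to zero. Functors applied levelwise preserve cosimplicial homotopy equivalences. So the last term has contractible homotopy limit, also after applying $\sharp$. We conclude that $\cZ_k\to\cZ_{k-1}$ is an equivalence for $k\ge2$.

For $k=1$, the fiber is the homotopy limit of $p\mapsto\Map_*(S^1_p,\mathcal T^\sharp)$, where $S^1=\Delta^1/\partial\Delta^1$. This limit is $\Omega\mathcal T^\sharp$, the homotopy fiber product of the two cofaces from degree $0$ to degree $1$. Hence $\cZ_1$ too is the homotopy fiber product of its two cofaces. These are $0,\partial_t\colon Y(W)\to TY(W)$.

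The stalks of $\holim_k\cZ_k\simeq\cZ_1$ are therefore the targets of (\ref{E:criterion}). The hypothesis says that this hypersheaf is the pullback of $Y|_S$ along $U\times\R\to U$. By (H2), its space of global sections is $\Map(S,Y)$.
\end{proof}

To apply the lemma, we factor the zero section as a weak equivalence $K\to P$ followed by a Kan fibration $e\colon P\to TK$. The target of (\ref{E:criterion}) is then
$$Z=\{(h,y)\in P\times K\mid e(h)=\partial_ty\}.$$
The map $Z\to K_0$, $(h,y)\mapsto y|_{t=t_0}$, is a retraction of (\ref{E:criterion}). It suffices to show that it is a weak equivalence.

\subsection{Strict Lie $\infty$-groups}

\begin{proof}[Proof of Theorem \ref{T:B}(ii)]
We have $Y=\Gamma/G$. In this proof $\Gamma$, $G$, $T\Gamma$, $TG$ and $\Lie\Gamma$ also denote the stalks at $(s,t_0)$. Take
$$P=T\Gamma/G=\Lie\Gamma\times K,\qquad e(\xi,y)=\xi\cdot y.$$
The map $e$ is the projection $T\Gamma/G\to T\Gamma/TG$ between homogeneous spaces of a simplicial group, so it is a Kan fibration. The simplicial vector space $\Lie\Gamma$ is the universal bundle of $\Lie G$, so it is contractible. Thus $K\to P$ is a weak equivalence, and
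$$Z=\{(\xi,y)\in\Lie\Gamma\times K\mid\partial_ty=\xi\cdot y\}.$$

Each $\Gamma_p$ is a finite product of regular Lie groups. Given $\xi$, choose a smooth representative and solve $\partial_t\gamma=\xi\gamma$, $\gamma|_{t=t_0}=1$. By regularity, the solution is smooth in all variables. A germ $y$ satisfies $\partial_ty=\xi\cdot y$ if and only if $\gamma^{-1}\cdot y$ is independent of $t$. So $(\xi,y)\mapsto(\xi,y|_{t=t_0})$ is an isomorphism $Z\cong\Lie\Gamma\times K_0$, and $Z\to K_0$ is a weak equivalence.
\end{proof}

\subsection{Banach Lie $\infty$-groups}

A smooth time dependent vector field on a Banach manifold, with parameters in a locally convex space, has unique local integral curves. They depend smoothly on the parameters and on the initial value \cite[\S5]{AS}. The same holds with parameters in an object $S$ of our site. For existence, choose smooth representatives. For uniqueness, compare two solutions order by order in the infinitesimal variables. They agree in order zero. If they agree below order $m$, then their difference in order $m$ solves a homogeneous linear equation with zero initial value.

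\begin{proof}[Proof of Theorem \ref{T:B}(i)]
Let $P$ be the space of paths in the fibers of $TK\to K$ which start at zero. Thus a $q$-simplex of $P$ consists of $y\in K_q$ and a map $\Delta^q\times\Delta^1\to TK$ over $y\circ\pr_1$ which is zero on $\Delta^q\times\{0\}$. Let $e$ be restriction to $\Delta^q\times\{1\}$. Since $TK\to K$ is a Kan fibration, $P\to K$ is a trivial fibration and $e$ is a Kan fibration.

We show that $Z\to K_0$ is a trivial fibration. Suppose we are given $y^0\in(K_0)_p$ and compatible simplices $(h_\sigma,y_\sigma)$ of $Z$ over $y^0|_\sigma$, for the proper faces $\sigma$ of $\Delta^p$. We will realize the $y_\sigma$ as integral curves of compatible vector fields.

For each face $\sigma$, including $\Delta^p$ itself, let $q$ be its dimension. Let $K^\sigma$, $TK^\sigma$ and $P^\sigma$ be the analogues of $K$, $TK$ and $P$ formed with germs on $S\times\R\times Y_q$ at the point $(s,t_0,y^0|_\sigma(s))$. By induction on $q$ we construct $H_\sigma\in P^\sigma_q$ such that:
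\begin{itemize}
\item[(a)] $H_\sigma$ lies over the projection to $Y_q$, viewed as an element of $K^\sigma_q$;
\item[(b)] $d_iH_\sigma=H_{d_i\sigma}\circ(\id\times d_i)$ for all $i$, if $q>0$;
\item[(c)] $H_\sigma\circ(\id,y_\sigma)=h_\sigma$, if $\sigma$ is a proper face.
\end{itemize}
By induction, the right hand sides in (b) form a boundary in $P^\sigma$. If $\sigma$ is proper, this boundary restricts to that of $h_\sigma$ along the graph of $y_\sigma$. Finding $H_\sigma$ is then a lifting problem for the anodyne inclusion
$$(\partial\Delta^q\times\Delta^1)\cup(\Delta^q\times\{0\})\subseteq\Delta^q\times\Delta^1$$
against $TK^\sigma\to K^\sigma\times_KTK$. The graph has a retraction, so this map is a Kan fibration by Lemma \ref{L:Kan}. If $\sigma=\Delta^p$, we use instead that $P^\sigma\to K^\sigma$ is a trivial fibration.

By (a), $\xi_\sigma=e(H_\sigma)$ is a germ of a time dependent vector field on $Y_q$ with parameters in $S$. By (b), the map $d_i$ relates $\xi_\sigma$ to $\xi_{d_i\sigma}$. By (c), $y_\sigma$ is an integral curve of $\xi_\sigma$ for every proper face.

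Let $y\in K_p$ be the integral curve of $\xi_{\Delta^p}$ with initial value $y^0$. By uniqueness, its proper faces are the $y_\sigma$. Then $h=H_{\Delta^p}\circ(\id,y)$ has faces $h_\sigma$, by (b) and (c), and $e(h)=\partial_ty$. So $(h,y)$ is the required filler.
\end{proof}

A reduced Kan complex is a Lie $\infty$-group of dimension zero. In particular, connected constant stacks are regular.

\section{Connected covers of a Lie $\infty$-group}\label{S:Covers}

In this section we extend the connected covers of \cite[\S\S7--8]{Noohi} to all Lie $\infty$-groups and all degrees. For $X=B\bbH$ and $0\le k\le\infty$, define the pointed stack $X\ang k$ by the fiber sequence
$$X\ang k\stackrel{q}{\longrightarrow}X\longrightarrow\tau_{\le k+1}\Pi X.$$
This construction is functorial for weak morphisms.

By descent, a stack over a constant stack $B$ is the colimit of the $B$-indexed diagram of its fibers. As $\Pi$ preserves colimits, it commutes with taking such fibers. So $\Pi X\ang k$ is the $(k+1)$-connected cover of $B|\bbH|$. It remains to realize $X\ang k$ by manifolds. We use a standard refinement of open covers of simplicial spaces; compare \cite{Tu}.

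\begin{prop}\label{P:cover}
For $k<\infty$, the stack $X\ang k$ is presented by a $k$-connected Lie $\infty$-group $\bbH\ang k$ in such a way that $q$ is a levelwise local diffeomorphism. In particular, $\Lie\bbH\ang k\cong\Lie\bbH$. If $\bbH$ is regular, so is $\bbH\ang k$. If $\bbH$ is a Lie $n$-group and $k\le n$, so is $\bbH\ang k$.
\end{prop}

\begin{proof}
Regularity follows from stability under limits. The last assertion holds because the fiber of $q$ is $k$-truncated. We construct the presentation by induction on $k$.

Let $k=0$ and $\pi=\pi_1\Pi X$. Sending an edge to its homotopy class gives a locally constant simplicial map from $X$ to the nerve of $\pi$. Edges generate $\pi$ and $X$ is Kan, so this map is surjective on edges. It is therefore a Kan fibration on stalks. Its fiber is levelwise open and closed in $X$, and is the required Lie $\infty$-group.

Let $k\geq1$. By induction we may assume that $\bbH$ is $(k-1)$-connected. Put $\pi=\pi_k\bbH$. Then $X\ang k$ is the fiber of the fundamental class $c\in H^{k+1}(\Pi X;\pi)$. We first refine $X$ so that $c$ is represented by a locally constant cocycle.

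Fix $p\ge1$. Cover $X_p$ by contractible open sets $O_j$, exactly one of which contains the base point. Let $X'_m$ consist of the pairs $(x,(j_\alpha))$, where $x\in X_m$, where $\alpha$ runs over the monotone maps $[p]\to[m]$, and where $\alpha^*x\in O_{j_\alpha}$. This is a disjoint union of open subsets of $X_m$, and $X'$ is a reduced simplicial manifold. The relative matching maps and relative horn maps of $X'\to X$ forget finitely many indices, so they are surjective local diffeomorphisms. Hence $X'$ is a Lie $\infty$-group presenting the same stack as $X$. Taking $\alpha=\id$, we see that $X'_p\to X_p$ factors through $\coprod O_j$. It therefore induces zero on cohomology in positive degrees.

Consider the spectral sequence $E_1^{p,r}=H^r(X_p;\pi)\Rightarrow H^{p+r}(\Pi X;\pi)$. The class $c$ has filtration at least $1$, since $X_0=*$. If it has filtration at least $p$, with $p\le k$, then after the refinement above it has filtration at least $p+1$. After $k$ refinements, $c$ comes from a normalized locally constant cocycle on $X_{k+1}$. This is a simplicial map from $X$ to the discrete simplicial group $K(\pi,k+1)$.

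Pull back the universal $K(\pi,k)$-bundle along this map. The result is reduced, because $k\geq1$. Its projection to $X$ and its relative horn maps are surjective local diffeomorphisms. It is thus a Lie $\infty$-group presenting $X\ang k$.
\end{proof}

\section{The functor from Lie $\infty$-groups to $\Linf$-algebras}\label{S:Main}

We now prove the integration theorems. The map $X_{\dR}\to\Pi X$ induces a pointed map $\wh X\to X\ang\infty$ over $X$. The main point is that a regular stack treats this map as an equivalence.

\begin{thm}\label{T:key}
Let $\bbH$ be a Lie $\infty$-group and $\bbG$ a regular Lie $\infty$-group. Then $\Map(X\ang\infty,Y)\to\Map(\wh X,Y)$ is an equivalence. Consequently,
$$\Map_*(X\ang\infty,Y)\simeq\Hom(\Lie\bbH,\Lie\bbG).$$
\end{thm}

\begin{proof}
Call a map of stacks $F\to F'$ a $Y$-equivalence if $\Map(S\times F',Y)\to\Map(S\times F,Y)$ is an equivalence for all stacks $S$. Such maps are stable under colimits and under products with any stack. By assumption, $\R_{\dR}\to*$ is one of them.

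Let $U$ be a nonempty convex open set. There is a smooth map $\R\times U\to U$ which is the identity at $0$ and constant at $1$. Apply $(-)_{\dR}$ to it. The inclusions $U_{\dR}\to\R_{\dR}\times U_{\dR}$ at $0$ and $1$ are sections of the same $Y$-equivalence, so they induce homotopic maps on $\Map(S\times-,Y)$. It follows that $U_{\dR}\to*$ is a $Y$-equivalence.

Thus $F_{\dR}\to\Pi F$ is a $Y$-equivalence when $F$ is an object of the site with $U$ convex. Every object of the site has a hypercover by disjoint unions of these, so they generate all stacks under colimits. Both functors preserve colimits. Hence $F_{\dR}\to\Pi F$ is a $Y$-equivalence for every stack $F$.

Apply this to $H=\Omega X$. By (\ref{E:loop}), the map $\wh X\to X\ang\infty$ restricts over the base point of $X$ to $H_{\dR}\to\Pi H$. The stack $X$ is the colimit of the \v{C}ech nerve $H^\bullet$ of its base point, and each map $H^p\to X$ factors through the base point. Colimits of stacks are stable under pullback. So $\wh X\to X\ang\infty$ is a colimit of maps of the form
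$$H^p\times H_{\dR}\to H^p\times\Pi H,$$
and is therefore a $Y$-equivalence. For the last assertion, take fibers over $Y(*)$ and use Proposition \ref{P:infinitesimal}.
\end{proof}

\subsection{Weak morphisms as homotopy fixed points}\label{SS:fixed}

Put $\cM=\Map(\wh X,Y)$. The Kan complex $Y(*)$ is the classifying space of $\bbG^\delta$. Evaluation at the base point gives a fiber sequence
\begin{equation}\label{E:M}
\Hom(\Lie\bbH,\Lie\bbG)\to\cM\to Y(*).
\end{equation}
This defines the conjugation action of $\bbG^\delta$ and exhibits $\cM$ as its homotopy quotient. The space $\cM$ depends only on the formal completion of $\bbH$. It is $n$-truncated if $\bbG$ is a Lie $n$-group.

\begin{proof}[Proof of Theorem \ref{T:C}]
By descent along $X\to\Pi X=B|\bbH|$, the group $|\bbH|$ acts on $X\ang\infty$ with quotient $X$. It therefore acts on $\Map(X\ang\infty,Y)$, with homotopy fixed points $\Map(X,Y)$. By Theorem \ref{T:key}, $\Map(X\ang\infty,Y)\simeq\cM$. Finally,
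$$\Map_*(X,Y)=\Map(X,Y)\times_{\Map(\wh X,Y)}\Map_*(\wh X,Y),$$
since both sides are the fiber of $\Map(X,Y)\to Y(*)$.
\end{proof}

In other words, the action defines a fibration
\begin{equation}\label{E:fibration}
\cM\to\mathcal E\to B|\bbH|,
\end{equation}
and the homotopy fiber of $\Lie$ over $F$ is the space of sections whose value at the base point is $F$. We call these the based sections.

\subsection{The range of connectivity}

Recall that a space is $(-1)$-truncated if it is empty or contractible, and $(-2)$-truncated if it is contractible. The next two theorems contain Theorem \ref{T:A}.

\begin{thm}\label{T:range}
Let $0\le k\le n<\infty$. If $\bbH$ is $k$-connected and $\bbG$ is a regular Lie $n$-group, then the homotopy fibers of
$$\Lie\colon\Hom(\bbH,\bbG)\to\Hom(\Lie\bbH,\Lie\bbG)$$
are $(n-k-2)$-truncated. If $\bbH$ is $\infty$-connected, this map is an equivalence for every regular Lie $\infty$-group $\bbG$.
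\end{thm}

\begin{proof}
The space $B|\bbH|$ has a CW model whose cells, apart from the base point, have dimension $m\geq k+2$. Since $\cM$ is $n$-truncated, the space of extensions of a section of (\ref{E:fibration}) over an $m$-cell is $(n-m)$-truncated, and it is contractible for $m\geq n+2$. This proves the first assertion. In the second, $B|\bbH|$ is contractible.
\end{proof}

\begin{thm}\label{T:converse}
Let $0\le k\le n<\infty$, and let $\bbH$ be a Lie $\infty$-group. If $k=n$, assume that $\bbH$ is a regular Lie $n$-group. Suppose that the homotopy fibers of $\Lie$ are $(n-k-2)$-truncated for every regular Lie $n$-group $\bbG$. Then $\bbH$ is $k$-connected.
\end{thm}

\begin{proof}
First let $k<n$. Suppose that the lowest nontrivial homotopy group of $\bbH$ is $\pi=\pi_j\bbH$, with $j\le k$. Put $B=B|\bbH|$. If $Y$ is a discrete reduced Kan complex, then $\Lie\bbG=0$, and the only fiber of $\Lie$ is $\Map_*(B,Y)$. We choose an $n$-type $Y$ for which this space is not $(n-k-2)$-truncated.
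\begin{itemize}
\item If $j\ge1$, take $Y=K(\pi,n)$. Then $\pi_{n-j-1}\Map_*(B,Y)=H^{j+1}(B;\pi)\neq0$.
\item If $j=0$ and $n=1$, take $Y=K(\pi,1)$. Then $\Map_*(B,Y)$ has at least two components.
\item If $j=0$ and $n\geq2$, let $Y$ be the homotopy quotient of $K(\Z[\pi],n)$ by $\pi$. At the map $B\to K(\pi,1)\to Y$, the group $\pi_{n-1}\Map_*(B,Y)$ is $H^1(B,*;\Z[\pi])$. It contains the nonzero crossed homomorphism $g\mapsto g-1$.
\end{itemize}

Now let $k=n$. By Proposition \ref{P:cover}, $\bbH\ang n$ is a regular Lie $n$-group and $\Lie q$ is invertible. By the hypothesis for $\bbG=\bbH\ang n$, its inverse integrates to some $s\colon\bbH\to\bbH\ang n$. By the hypothesis for $\bbG=\bbH$, we have $qs\simeq\id$. So $|\bbH|$ is a retract of an $n$-connected space.
\end{proof}

For $n=\infty$, the converse in Theorem \ref{T:A} follows by applying Theorem \ref{T:converse} to all finite $n$, with $k=n-1$.

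For $n<\infty$, let $\mathbf{LieGp}_n$ be the $\infty$-category of regular Lie $n$-groups. Let $\mathbf{LieAlg}_n$ be the full subcategory of pointed stacks on their formal completions. By Proposition \ref{P:infinitesimal}, we may view it as the $\infty$-category of those $\Linf$-algebras which come from regular Lie $n$-groups.

\begin{cor}\label{C:adjoint}
The functor $\Lie\colon\mathbf{LieGp}_n\to\mathbf{LieAlg}_n$ has a fully faithful left adjoint $\Int$. Its essential image consists of the $n$-connected regular Lie $n$-groups.
\end{cor}

\begin{proof}
Put $\Int(\Lie\bbH)=\bbH\ang n$, with unit $(\Lie q)^{-1}$. The universal property is Theorem \ref{T:range}. The unit is invertible, and the counit $q$ is invertible exactly when $\bbH$ is $n$-connected.
\end{proof}

\begin{rem}
Regularity of $\bbG$ cannot simply be dropped. For $\bbH=\R$ and a Lie group $G$, the conclusion of Theorem \ref{T:A} says that $G$ has an exponential function. Some Lie groups modelled on incomplete spaces have none \cite{Glockner}. We do not claim that regularity is the weakest possible condition.
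\end{rem}

\subsection{Obstructions}

Let $\bbG$ be a regular Lie $n$-group, $n<\infty$, and let $F\colon\Lie\bbH\to\Lie\bbG$ be a morphism. Its {\bf period homomorphism} is the connecting map
$$\operatorname{per}_F\colon\pi_n\bbH=\pi_{n+1}B|\bbH|\to\pi_n(\cM,F)$$
of (\ref{E:fibration}). The space $\Map_*(\wh X,Y)$ is $(n-1)$-truncated, because $\wh X$ has connected stalks. So (\ref{E:M}) shows that $\pi_n(\cM,F)$ is a subgroup of $\pi_nY(*)$.

\begin{cor}
If $\bbH$ is $(n-1)$-connected, then $F$ integrates if and only if $\operatorname{per}_F$ is trivial. The integration is then unique up to a contractible choice.
\end{cor}

\begin{proof}
We may assume that the $n$-skeleton of $B|\bbH|$ is a point. Its $(n+1)$-cells then generate $\pi_{n+1}B|\bbH|$. A based section exists over such a cell if and only if $\operatorname{per}_F$ kills its class. Higher cells present no obstruction. Uniqueness follows from Theorem \ref{T:range}.
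\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
The space $B=B|\bbH|$ is simply connected, and we may assume that its $1$-skeleton is a point. Let $\mu_F\colon\pi_2B\to\pi_1(\cM,F)$ be the connecting map of (\ref{E:fibration}). As in the previous proof, the fiberwise $1$-truncation of (\ref{E:fibration}) has a based section if and only if $\mu_F$ is trivial. This section is unique up to a contractible choice.

Assume that it exists, and pull back $\mathcal E$ along it. We get a fibration over $B$ with fiber $K(Z_F,2)$ which has the same space of based sections as (\ref{E:fibration}). It is classified by a class $o_F\in H^3(B;Z_F)$, and it has a based section if and only if $o_F=0$. Since $H_2B=\pi_1\bbH$, we have an exact sequence
$$0\to\Ext(\pi_1\bbH,Z_F)\to H^3(B;Z_F)\to\Hom(H_3B,Z_F)\to0.$$
The value of $o_F$ on $\pi_3B$ is $\operatorname{per}_F$, up to sign. The Hurewicz map $\pi_3B\to H_3B$ is onto, because $B$ is simply connected. So $\operatorname{per}_F=0$ if and only if $o_F$ comes from a class $e_F\in\Ext(\pi_1\bbH,Z_F)$. If $o_F=0$, the homotopy classes of based sections form a torsor under $H^2(B;Z_F)=\Hom(\pi_1\bbH,Z_F)$.
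\end{proof}

\section{Crossed-modules and butterflies}\label{S:Butterfly}

In this section we state our results in the setting of \cite{Noohi}. Let $\bbG=[\partial\colon G_1\to G_0]$ be a crossed-module of locally convex Lie groups. Its nerve is a simplicial Lie group with terms $G_1^p\rtimes G_0$. Applying $\Wbar$ gives a Lie 2-group: the horn maps are trivial $G_1$-bundles in degree $2$ and diffeomorphisms in higher degrees. The loop stack is the quotient $[G_0/G_1]$, so our notion of connectivity agrees with that of \cite{Noohi}.

Extensions of regular Lie groups are regular \cite[\S V.1]{NeebSurvey}. By Theorem \ref{T:B}, $\bbG$ is therefore regular whenever $G_0$ and $G_1$ are.

A {\bf butterfly} $\bbH\to\bbG$ is a group $E$ with homomorphisms
$$H_1\stackrel{\kappa}{\longrightarrow}E\stackrel{\rho}{\longrightarrow}G_0,\qquad G_1\stackrel{\iota}{\longrightarrow}E\stackrel{\sigma}{\longrightarrow}H_0.$$
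One requires that the first sequence be a complex, that the second be short exact, that $\sigma\kappa=\partial$ and $\rho\iota=\partial$, and that $\iota$ and $\kappa$ be $E$-equivariant. For Lie groups, short exactness means that $\sigma$ is a principal $G_1$-bundle. Butterflies of locally convex Lie algebras are defined in the same way, with the second sequence split as a sequence of locally convex spaces.

\begin{cor}\label{C:butterfly}
Let $\bbH$ and $\bbG$ be crossed-modules of locally convex Lie groups, with $G_0$ and $G_1$ regular. Consider the functor $E\mapsto\Lie E$ from butterflies $\bbH\to\bbG$ to butterflies $\Lie\bbH\to\Lie\bbG$. It is faithful if $\bbH$ is connected, fully faithful if $\bbH$ is 1-connected, and an equivalence if $\bbH$ is 2-connected. Its homotopy fibers are described by Theorems \ref{T:C} and \ref{T:D}.
\end{cor}

\begin{proof}
Over any site, weak morphisms between the group stacks of two crossed-modules of sheaves are equivalent to butterflies of sheaves \cite[\S4]{AN}. For $\bbH$ and $\bbG$, the center $E$ is a $G_1$-torsor over $H_0$, hence a Lie group. So $\Map_*(X,Y)$ is the groupoid of butterflies of Lie groups.

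For the formal completions, the center is a $\wh G_1$-torsor over $\wh H_0$. It has a section over each $D_k(\Lie H_0)$, since this object has a single point. The sections can be chosen compatibly, since truncated series extend. So the center is a group object of the form $\wh V$, with $V=\Lie G_1\oplus\Lie H_0$.

Such group objects are equivalent to locally convex Lie algebras. This is formal Lie theory \cite{Lazard}: the Campbell--Hausdorff series gives essential surjectivity, and full faithfulness is also Theorem \ref{T:formal} applied to nerves. The equivalence respects the butterfly axioms. Indeed, equivariance of $\iota$ says that $(g,x)\mapsto\iota(g)x$ is a homomorphism on the semidirect product, and similarly for $\kappa$.

So $\Map_*(\wh X,\wh Y)$ is the groupoid of butterflies of Lie algebras, and formal completion corresponds to $E\mapsto\Lie E$. Now apply Theorem \ref{T:range} with $n=2$.
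\end{proof}

For crossed-modules, (\ref{E:M}) places the groups of Theorem \ref{T:D} in an exact sequence
$$0\to Z_F\to\ker\partial\to\Aut(F)\to\pi_1(\cM,F)\to\coker\partial.$$
Here $\partial$ is the differential of $\bbG$, and $\Aut(F)$ is the automorphism group of the Lie algebra butterfly $F$. The image of the last map is the stabilizer of the isomorphism class of $F$.

\begin{ex}\label{E:three}
In each of the following cases $F$ is the identity, and exactly one obstruction is nonzero.
\begin{itemize}
\item[(i)] Let $\bbH=[1\to\R/\Z]$ and $\bbG=[1\to\R]$. Then $F$ does not integrate and $Z_F=0$. So $\mu_F\neq0$.
\item[(ii)] Let $\bbH=[\R/\Z\to1]$ and $\bbG=[\R\to1]$. An integration of $F$ would give a nontrivial homomorphism $\R/\Z\to\R$. Since $\pi_1\bbH=0$, we get $\operatorname{per}_F\neq0$.
\item[(iii)] Let $\bbH=[1\to SO(3)]$ and $\bbG=[\Z\to SU(2)]$, with $\partial(1)=-1$ and trivial action. The group $\Aut(F)$ and the stabilizer of $F$ in $\coker\partial=SO(3)$ are trivial, so $\mu_F$ is trivial. Since $\pi_2SO(3)=0$, so is $\operatorname{per}_F$. Suppose that a butterfly $E$ integrates $F$. Its identity component covers $SO(3)$ with a kernel which is finite and contained in $\Z$, so it is $SO(3)$. Then $\rho$ restricts to a homomorphism $SO(3)\to SU(2)$ which is a local isomorphism. This is impossible, so $e_F$ is the nonzero element of $\Ext(\Z/2,\Z)$.
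\end{itemize}
\end{ex}

\end{document}
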